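\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{definition}
\newtheorem{say}[prop]{}
\newtheorem{rema}[prop]{Remark}

\newcommand{\sE}{\mathscr E}
\newcommand{\sH}{\mathscr H}
\newcommand{\sI}{\mathscr I}
\newcommand{\sJ}{\mathscr J}
\newcommand{\sO}{\mathscr O}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\wM}{\widetilde M}
\newcommand{\hM}{\widehat M}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\title[Derived Resolution by One Blowup]
{Derived Resolution by One Blowup}
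\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hu and Li that a perfect derived
object in non-negative degrees over an integral Deligne-Mumford stack has
locally free $\sH^0$ after a birational base change. The proof blows up one
canonical ideal and applies Cramer's rule. We also obtain the diagonalized
form of the theorem and its universal property from a single blowup.
\end{abstract}

\maketitle

\section{Introduction}

Consider the stack $\overline{\mathfrak M}_g(\mathbf P,d)$ of stable maps to
a projective space, with universal curve $\pi$ and universal map
$\mathfrak f$. In positive genus the sheaves
$\pi_*\mathfrak f^*\sO_{\mathbf P}(k)$, $k>0$, need not be locally free.
Hu and Li \cite{HL} nevertheless attached an Euler class to
$R\pi_*\mathfrak f^*\sO_{\mathbf P}(k)$, by pulling it back to a birational
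model of the primary component. This note gives a short proof of the general
theorem behind their construction.

\begin{theo}\label{main}
{\rm (Resolution; \cite[Theorem 1.1]{HL}.)}
Suppose that $M$ is an integral DM stack and that $\sE\in{\rm D}^b(M)$ is
locally a bounded complex of vector bundles in degrees $\ge0$. Then there is
a projective, surjective, birational morphism $f:\wM\to M$ of integral DM
stacks for which $\sH^0(Lf^*\sE)$ is locally free.
\end{theo}

Let $r$ be the generic rank of $\sH^0(\sE)$. We blow up the ideal $\sI$
generated by the determinants of all locally defined composites
\[
\sO^{\oplus r}\longrightarrow\sE\longrightarrow\sO^{\oplus r}.
\]
No choice enters this ideal, so there is nothing to glue. On the blowup,
Cramer's rule shows that $\sH^0$ is locally the graph of a matrix. This is
the whole proof, and it is written out in \S\ref{sec:res}.

Hu and Li deduce Theorem \ref{main} from a stronger statement, which also
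singles out a minimal resolution. We prove it independently in
\S\ref{sec:diag}, where the terms are defined. No restriction on degrees is
needed.

\begin{theo}\label{strong}
{\rm (Diagonalization and Universality;
cf.\ \cite[Theorem 4.3, Proposition 4.5]{HL}.)}
For each perfect object $\sE$ over an integral DM stack $M$ there is a
nonzero coherent ideal $\sJ$ whose blowup $b:\hM\to M$ has the following
properties.
\begin{enumerate}
\item The pullback of every presentation of $\sE$ is Zariski locally a
diagonal complex. In particular its differentials are locally
diagonalizable, and their kernels are subbundles.
\item Let $g:Z\to M$ send every associated point of $Z$ to the generic point
of $M$, as a dominant morphism from an integral stack does. Suppose that $M$
is covered by charts with presentations whose differentials become locally
diagonalizable over $Z$. Then $g$ factors uniquely through $b$.
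\end{enumerate}
\end{theo}

The proof in \cite{HL} runs an induction on the size of minors inside a
descending induction on the degree, with a blowup at each step. The shortest
earlier proofs of Theorem \ref{main} known to us view $\sH^0(\sE)$ as the
dual of $\sQ=\sH^0(\sE^\vee)$ and make $\sQ$ locally free modulo torsion.
Each needs a device to produce a global modification.
\begin{itemize}
\item Rossi's construction \cite{Rossi} takes a closure in the relative
Grassmannian of the coherent sheaf $\sQ$. See \cite{CMMP} for stacks, and
\cite[Lemma 3.1]{DG} for kernels over quasi-projective varieties.
\item Blowing up a Fitting ideal of $\sQ$, as in \cite[\S5.4]{RG}, rests on
the theorem that this ideal is independent of the presentation.
\item The norm of $\sQ$, blown up in \cite{OZ,Vill}, is a fractional ideal
defined only up to isomorphism. Over a stack the local blowups are then
glued by a universal property \cite{CMMP}.
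\end{itemize}
Our proof needs none of these devices. It is closest to the third approach:
over a domain, $\sI$ is the product of the norms of $\sQ$ and $\sQ^\vee$,
whose ambiguities cancel. The use of Cramer's rule is classical (cf.\
\cite{Lipman,Vill}), and closely related trace ideals of exterior powers
occur in \cite[Corollary 2.8]{BZ} and \cite{IM}. What we contribute is the
choice of center. The sources of \S\ref{sec:diag} are given in
Remark \ref{credit}.

In \S\ref{sec:euler} we check that the two blowups define the same Euler
class.

\section{Conventions and Notation}

\begin{say}
Stacks are noetherian and Deligne-Mumford (DM). A \emph{chart} of $M$ is an
\'etale morphism $U=\Spec A\to M$ with $A\ne0$. A \emph{presentation} of
$\sE$ on $U$ is a bounded complex $F$ of finite free $A$-modules
representing $\sE|_U$. We regard its differentials $\psi_i:F_i\to F_{i+1}$
as matrices. The object $\sE$ is \emph{perfect} if charts with presentations
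cover $M$. In that case $Lg^*\sE$ is presented by $g^*F$, and
$\sE^\vee=R\mathscr Hom(\sE,\sO_M)$ by the dual complex. A \emph{subbundle}
of a vector bundle is a subsheaf that is locally a direct summand.
\end{say}

\begin{say}\label{generic}
Throughout, $M$ is integral. A chart $U$ is then reduced, though possibly
reducible, and its generic points lie over the generic point of $M$. We call
the local rings at these points the \emph{generic fields} of $U$. For each
generic field $K$, the dimension of $H^i(F\otimes_AK)$ is the generic rank
of $\sH^i(\sE)$.
\end{say}

\begin{say}\label{blowup}
We use the following standard facts about the blowup
$M'=\Proj\bigoplus_n\sI^n\to M$ of a nonzero coherent ideal $\sI$. It is
representable and projective, and over a chart $U$ it is the blowup $U'$ of
$\sI|_U$. The ideal $\sI\sO_{M'}$ is invertible, and $M'\to M$ is an
isomorphism away from $V(\sI)$. Any $Z\to M$ with $\sI\sO_Z$ invertible
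factors uniquely through $M'$. (See \cite[II.7.13, II.7.14]{Hartshorne}; the
assertions are \'etale local on $M$.)

The complement of an effective Cartier divisor is schematically dense. Hence
$M'$ is integral, and $M'\to M$ is birational and, being proper, surjective.
For the same reason, every local ring $R$ of $U'$ is reduced, and its
localizations at minimal primes are generic fields of $U$. Thus
\emph{$R$ embeds, as an $A$-algebra, in a product of generic fields of $U$.}
\end{say}

\begin{lemm}\label{principal}
Let $I,I'$ be ideals in a local ring such that $II'$ is generated by a
nonzerodivisor. Then every set of generators of $I$ contains a
nonzerodivisor that generates $I$.
\end{lemm}

\begin{proof}
Let $II'=(c)$. Write $c=\sum a_jb_j$ with $a_j$ in the given set and
$b_j\in I'$, and write $a_jb_j=u_jc$. Then $\sum u_j=1$, so some $u_j$ is a
unit. For this $j$, both $a_j$ and $b_j$ are nonzerodivisors and
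$Ib_j\subset(a_jb_j)$. Hence $I=(a_j)$.
\end{proof}

\section{Resolving the Zeroth Cohomology}\label{sec:res}

Let $\sE$ be as in Theorem \ref{main}, and let $r$ be the generic rank of
$\sH^0(\sE)$. Evaluation pairs $\sH^0(\sE^\vee)$ with $\sH^0(\sE)$.

\begin{defi}
The coherent ideal $\sI\subset\sO_M$ is the image of
\begin{align*}
\textstyle\bigwedge^r\sH^0(\sE^\vee)\otimes\bigwedge^r\sH^0(\sE)
&\longrightarrow\sO_M,\\
(\lambda_1\wedge\dots\wedge\lambda_r)\otimes(s_1\wedge\dots\wedge s_r)
&\longmapsto\det\big(\lambda_i(s_j)\big).
\end{align*}
If $r=0$, the empty determinant is $1$.
\end{defi}

\begin{say}\label{minors}
Take a presentation in degrees $\ge0$ on a chart $U=\Spec A$, with first
differential $\psi=\psi_0:A^p\to A^q$. Over $U$ we have
$\sH^0(\sE)=\ker\psi$, while $\sH^0(\sE^\vee)=\coker\psi^\vee$ is generated
by the $p$ coordinate functions. Therefore \emph{$\sI(U)$ is generated by
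the $r\times r$ minors of the $p\times r$ matrices $S$ over $A$ with
$\psi S=0$.} Since $\ker\psi$ has generic rank $r$, some such minor is
nonzero. So $\sI\ne0$.
\end{say}

By \ref{blowup}, the next statement implies Theorem \ref{main}.

\begin{theo}\label{graph}
Let $f:\wM\to M$ be the blowup of $\sI$. For every presentation as in
\ref{minors}, the sheaf $\sH^0(Lf^*\sE)=\ker f^*\psi$ on $U\times_M\wM$ is a
rank $r$ subbundle of $\sO^{\oplus p}$.
\end{theo}

\begin{proof}
Let $R$ be a local ring of $U\times_M\wM$. It is enough to show that, after
a permutation of coordinates, the kernel of $\psi$ on $R^p$ is the graph of
a linear map $C:R^r\to R^{p-r}$.

By Lemma \ref{principal} with $I'=R$, the invertible ideal $\sI R$ is
generated by one minor $\delta$ of one matrix $S$ as in \ref{minors}, and
$\delta$ is a nonzerodivisor in $R$. Permute the coordinates so that
$S=\binom PQ$ with $\det P=\delta$. By Cramer's rule, each entry of
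$Q\adj P$ is the determinant obtained by replacing a row of $P$ with a row
of $Q$. Up to sign this is an $r\times r$ minor of $S$, so it is divisible
by $\delta$ in $R$. Hence there is a matrix $C$ over $R$ with
\[
S\adj P=\delta\begin{pmatrix}1_r\\ C\end{pmatrix}.
\]
Since $\psi S=0$ and $\delta$ is a nonzerodivisor, $\psi$ vanishes on the
graph of $C$.

Conversely, let $(x,y)\in R^r\oplus R^{p-r}$ lie in the kernel. By
\ref{blowup}, $R$ embeds in a product of generic fields. Over each of them
the kernel of $\psi$ has dimension $r$ and contains the graph of $C$, so it
equals that graph. Thus $y=Cx$ over each of these fields, and therefore
over $R$.
\end{proof}

\section{Diagonalizing a Perfect Derived Object}\label{sec:diag}

Here a complex over a ring $R$ means a bounded complex of finite free
$R$-modules.

\begin{defi}
A matrix is diagonalizable if changes of bases bring it to the form
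$\diag(p_1,\dots,p_l,0)$, where $0$ is a rectangular block and
$p_1\mid p_2\mid\dots\mid p_l$. A complex is diagonal if it is isomorphic to
a direct sum of shifts of $R$ and of complexes $[R\xrightarrow{a}R]$, where
the elements $a$ are nonzerodivisors and those in any one degree are totally
ordered by divisibility.
\end{defi}

The first notion is the one used in \cite[Definition 3.8]{HL}, where
associated $p_j$ are collected into blocks. The second asks for bases that
diagonalize all the differentials at once.

\begin{defi}
Let $I_k(\psi)$ be the ideal of $k\times k$ minors of a matrix $\psi$, with
$I_0(\psi)=R$. For a complex $F$, let $J(F)$ be the product of the ideals
$I_k(\psi_i)$ over all pairs $(i,k)$ with $k\ge1$ and $I_k(\psi_i)\ne0$.
\end{defi}

These ideals do not depend on bases. The following formula will both glue
the ideals $J(F)$ and diagonalize $F$.

\begin{lemm}\label{pivot} {\rm (Pivoting.)}
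Suppose that an entry $a$ of $\psi_i$ is a nonzerodivisor and divides all
entries of $\psi_i$. Then, for some complex $F'$ and some $m\ge1$,
\[
F\cong[R\xrightarrow{a}R]\oplus F'\quad\text{and}\quad J(F)=a^mJ(F').
\]
The first summand is in degrees $i,i+1$, and $a$ divides the differential
$\psi_i'$ of $F'$.
\end{lemm}

\begin{proof}
Row and column operations give $\psi_i=\diag(a,\psi_i')$ with
$a\mid\psi_i'$. As $F$ is a complex, the first row of $\psi_{i-1}$ and the
first column of $\psi_{i+1}$ are killed by $a$, so they vanish. This gives
the splitting, and deleting that row and column changes no $I_k$. By Laplace
expansion $I_k(\psi_i')\subset aI_{k-1}(\psi_i')$, so
\[
I_k(\psi_i)=aI_{k-1}(\psi_i')+I_k(\psi_i')=aI_{k-1}(\psi_i')\qquad(k\ge1).
\]
In particular $I_k(\psi_i)\ne0$ exactly when $I_{k-1}(\psi_i')\ne0$. Take
the product over these $k$.
\end{proof}

\begin{coro}\label{local}
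Let $R$ be a local ring.
\begin{enumerate}
\item Homotopy equivalent complexes have the same ideal $J$.
\item If $J(F)$ is generated by a nonzerodivisor, then $F$ is diagonal.
\end{enumerate}
\end{coro}

\begin{proof}
(1) Pivoting on a unit removes a contractible summand and preserves $J$. So
we may assume that the differentials of both complexes vanish modulo the
maximal ideal. A homotopy equivalence is then an isomorphism modulo that
ideal, hence an isomorphism.

(2) If all differentials vanish, $F$ is diagonal. Otherwise some
$I_1(\psi_i)$ is a factor of $J(F)$. By Lemma \ref{principal} it is
generated by an entry $a$ that is a nonzerodivisor. Pivot on $a$. The factor
$J(F')$ of $J(F)$ is also generated by a nonzerodivisor, so $F'$ is diagonal
by induction on the total rank. Since $a\mid\psi_i'$, so is $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
Let $F$ be a presentation on $U=\Spec A$, and let $m_i$ be the rank of
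$\psi_i$ over a generic field. The relations
$m_{i-1}+m_i=\rank F_i-\rank\sH^i(\sE)$ show that $m_i$ is the same for all
generic fields. Let $R\ne0$ be an $A$-algebra that embeds in a product of
field extensions of generic fields. Then $I_k(\psi_i)R\ne0$ exactly when
$k\le m_i$, and so
\begin{equation}\label{basechange}
J(F\otimes_AR)=J(F)R.
\end{equation}
This applies to the local rings of $U$ and to charts \'etale over $U$. Two
presentations on the affine scheme $U$ are homotopy equivalent, so by
Corollary \ref{local}(1) their ideals agree in every local ring. Hence the
ideals $J(F)$ descend to a coherent ideal $\sJ\subset\sO_M$. It is the unit
ideal at the generic point. Let $b:\hM\to M$ be its blowup.

(1) By \ref{blowup}, equation \eqref{basechange} also applies to any local
ring $R$ of $U\times_M\hM$. Thus $J(F\otimes_AR)=\sJ R$ is invertible, and
$F\otimes_AR$ is diagonal by Corollary \ref{local}(2). The finitely many
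changes of bases and divisibilities extend to a Zariski neighborhood, on
which the pivots may be assumed to remain nonzerodivisors. In a diagonal
complex, the kernel of each differential is spanned by part of a basis.

(2) The ideal $I_k$ of a diagonalizable matrix is $(p_1\cdots p_k)$ or zero.
So $\sJ\sO_Z$ is locally principal. It is the unit ideal at every associated
point of $Z$, hence invertible. Now apply the universal property in
\ref{blowup}.
\end{proof}

\begin{rema}
Properties (1) and (2) determine $\hM$ among integral stacks dominating $M$,
so $\hM$ is the minimal stack of \cite{HL}. For non-integral $Z$, dominance
has to be read as in (2), since a dense image is not enough. Indeed, every
matrix over a field is diagonalizable, so uniqueness would fail for the
disjoint union of $\hM$ and a geometric point of $M$ with several preimages.
We do not discuss the variant for non-integral $M$ in
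\cite[Corollary 4.4]{HL}.
\end{rema}

\begin{rema}\label{credit}
Pivoting is the usual step towards the Smith normal form, and it is also the
local step in \cite[Theorem 3.11]{HL}. The diagonalization of a single
coherent sheaf is treated in \cite{Grivaux} and \cite[\S4]{CMMP}. Passing to
minimal complexes is the standard way to show that suitably indexed
determinantal ideals are invariant; see \cite{BW} and \cite{Stacks}. The
latter also blows up such ideals over schemes. The economy here is that the
full product $J$ needs no reindexing and obeys the single formula of Lemma
\ref{pivot}. No intermediate blowups or cohomology sheaves appear, and
universality requires no induction.
\end{rema}

\section{The Euler Class and GW-Invariants}\label{sec:euler}

\begin{say}
Let $\sE$ and $r$ be as in \S\ref{sec:res}, with $M$ of finite type over a
field. We use the rational Chow groups of \cite{Vistoli}. Call a
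representable proper birational morphism $g:N\to M$, with $N$ integral, a
\emph{resolution} if $\ker g^*\psi_0$ is a subbundle of $g^*F_0$ for every
presentation in degrees $\ge0$. Both $f$ and $b$ are resolutions.
\end{say}

\begin{prop}\label{independent}
The class
\[
\mathbf e(\sE)=g_*\big(c_r(\sH^0(Lg^*\sE))\cap[N]\big)
\]
is the same for all resolutions $g$.
\end{prop}

\begin{proof}
Given resolutions $N_1$ and $N_2$, let $N'\subset N_1\times_MN_2$ be the
reduced closure of a dense open substack of $M$ over which both are
isomorphisms. Let $g:N\to M$ be either resolution and $h:N'\to N$ the
projection, which is proper and birational. Locally, the natural map
\[
h^*\sH^0(Lg^*\sE)\longrightarrow\sH^0(L(gh)^*\sE)
\]
is the inclusion of a rank $r$ subbundle $V\subset(gh)^*F_0$ in
$\ker(gh)^*\psi_0$. Its cokernel is generically zero and lies in the vector
bundle $(gh)^*F_0/V$, so it vanishes. By the projection formula, both
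resolutions give the class computed on $N'$.
\end{proof}

\begin{rema}
Local freeness of $\sH^0$ alone does not give independence, so
\cite[Proposition 5.3]{HL} should be read with the subbundle condition. On
$\PP^2$, let $\sE$ be the sum of two copies of
$[\sO^{\oplus2}\xrightarrow{(x,y)}\sO(1)]$. Then $\sH^1(\sE)$ is torsion,
and $\sH^0(\sE)=\sO(-1)^{\oplus2}$ has $c_2=1$. On the blowup of the point
$x=y=0$ the kernel is $\sO(D-H)^{\oplus2}$, where $D$ is the exceptional
curve and $H$ is the pullback of a line. It has $c_2=(D-H)^2=0$.
\end{rema}

\begin{say}
Work over an algebraically closed field of characteristic $0$, and let
$d>2g-2$. The primary component $M$ of $\overline{\mathfrak M}_g(\PP^4,d)$
and the object $\sE=R\pi_*\mathfrak f^*\sO_{\PP^4}(5)$ over it satisfy the
hypotheses of Theorem \ref{main}, with $r=5d+1-g$; see \cite[\S6]{HL}. By
Proposition \ref{independent}, the number $N'_{g,d}$ that Hu and Li attach
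to the quintic is the degree of $c_r(\sH^0(Lf^*\sE))$ on the blowup
of $\sI$.
\end{say}

\end{document}
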